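# Exact large deviation function and breakdown of additivity in driven conserved-mass transport processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exactly calculate the steady-state large deviation function of subsystem mass in one-dimensional driven mass chipping and mass exchange models with random sequential update. Neither additivity nor local equilibrium is assumed. The gamma form obtained earlier from these assumptions is correct only between two critical densities, which we find in closed form. Outside this interval the function is linear. We prove additivity in an explicit range of densities and show that it fails for some larger fluctuations. We also obtain the exact tail of the single-site mass distribution in the chipping models, which disproves a conjecture of Krug and García.

## I. Introduction

In a nonequilibrium steady state, the large deviation function of a conserved quantity takes the place of the free energy. It is hard to calculate when the microscopic weights are unknown. A common way forward is to postulate *additivity*: large subsystems fluctuate independently, even when their fluctuations are exponentially rare.

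Conserved-mass transport processes [1–6] are a natural place to test this postulate. Das, Chatterjee and Pradhan [7] calculated their two-point correlations and found them to be short-ranged. Assuming additivity, as in Ref. [6], they concluded that subsystem mass has the large deviation function of a gamma distribution. The same function was later derived from macroscopic fluctuation theory [8], under a local steady-state assumption [9].

There is a related prediction for a single site. For the continuous-time asymmetric random average process with uniform fractions, Krug and García [2] conjectured that the single-site distribution is exactly a gamma distribution, although the steady state is not a product measure. The simulations of Rajesh and Majumdar [3] supported this. To our knowledge, neither prediction has been proved or disproved for these driven systems.

In this paper, we determine the large deviation function at all densities, for every driven model of Ref. [7] with random sequential update and for an arbitrary probability density of the chipping fraction. Both predictions turn out to be false in the tails. A single slow clock, travelling with the flow, can gather mass behind it and leave an empty region ahead, at a cost proportional to the length emptied. We prove that this mechanism leaves the gamma form intact up to two sharp thresholds and gives the exact answer beyond them.

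We use the random walk representation of random average processes [1,10] and the classical arguments of Nash [11] and Khas'minskii [12]. The time-reversed relaxation path of Sec. IV comes from Ref. [8]. Reducing a current by a local slowdown is familiar from the asymmetric exclusion process [13]. The main new step is the upper bound of Sec. III, which holds all the way to the thresholds.

Section II defines the models and states the results. Sections III and IV bound the generating function from above and below. In Sec. V we derive the large deviation function, and in Sec. VI we specialize it to the individual models. We conclude in Sec. VII.

## II. Models and subsystem mass distribution

### A. Dynamical rules

Each site $j$ carries a mass $m_j\ge0$ and a Poisson clock of unit rate. At each ring, a fresh random pair $(w,w')$ is drawn and one of the following rules is applied.

- *Site rule:* site $j$ sends $wm_j$ to $j+1$ and $w'm_j$ to $j-1$.
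- *Bond rule:* $wm_j$ moves from $j$ to $j+1$, and $w'm_{j+1}$ moves from $j+1$ to $j$.

Let $0\le\lambda<1$ and $\tilde\lambda=1-\lambda$, and let $y\in[0,1]$ have any probability density $\phi$. In the terminology of Ref. [7], mass chipping model I (MCM I) is the site rule with $(w,w')=(\tilde\lambda y,0)$. MCM II is the site rule with $(\tilde\lambda y,\tilde\lambda(1-y))$. The mass exchange model (MEM) is the bond rule with this last pair. In all cases $w+w'\le1$, $0<w<1$ and $w'<1$ almost surely. Define

$$
\begin{gathered}
a=\langle w-w'\rangle,\qquad 2D=\langle w+w'\rangle,\qquad \nu=\langle(w-w')^2\rangle,\\
\alpha=\langle w(1-w)+w'(1-w')\rangle,\qquad \eta=\alpha/\nu .
\end{gathered}\tag{1}
$$

A model is *driven* if $a\ne0$. By reflection we take $a>0$. The dynamics is linear, so we measure mass in units of the mean density $\rho$. The system size is sent to infinity before the subsystem size.

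### B. Results

Let $M_v=m_1+\dots+m_v$ and

$$
\Lambda_\beta(s)=-\beta\ln(1-s/\beta),\qquad \Lambda=\Lambda_\eta,\qquad I_0(x)=\eta(x-1-\ln x). \tag{2}
$$

Here $I_0$ is the Legendre transform of $\Lambda$. The prediction of Refs. [6,7,9] is $\mathrm{Prob}(M_v\approx xv)\approx e^{-vI_0(x)}$.

Let $\kappa$ be the unique positive root of

$$
1-e^{-\kappa}=a\kappa , \tag{3}
$$

and put

$$
x_\pm=e^{\pm\kappa/\eta},\qquad s_\pm=\eta\,(1-e^{\mp\kappa/\eta}). \tag{4}
$$

Thus $\Lambda(s_\pm)=\pm\kappa$ and $\Lambda'(s_\pm)=x_\pm$. We prove the following three statements for the driven models.

**(i) Subsystem mass.** As $v\to\infty$, $M_v/v$ obeys a large deviation principle with speed $v$ and rate function

$$
I(x)=\begin{cases}
\kappa+s_-x, & 0\le x\le x_-,\\
\eta(x-1-\ln x), & x_-\le x\le x_+,\\
s_+x-\kappa, & x\ge x_+ .
\end{cases}\tag{5}
$$

**(ii) Single-site mass.** In MCM I and MCM II,

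$$
\lim_{m\to\infty}m^{-1}\ln\mathrm{Prob}(m_0>m)=-s_+ . \tag{6}
$$

**(iii) Additivity.** Take $k$ consecutive subsystems of size $v$, numbered from left to right. Let $x_1,\dots,x_k>0$ and $x_0=x_{k+1}=1$. If

$$
\sum_{j=0}^{k}\left|\ln\frac{x_{j+1}}{x_j}\right|<\frac{2\kappa}{\eta}, \tag{7}
$$

then the probability that the subsystem densities lie within $\epsilon$ of $x_1,\dots,x_k$ has exponential rate $\sum_jI(x_j)$, as $v\to\infty$ and then $\epsilon\to0$. For $(x_1,x_2)=(1+u,1-u)$ with $u<1$ close to $1$, the rate is strictly smaller than this sum.

### C. Dual process and steady state

We write $\|\cdot\|$ for the $\ell^2$ norm, $\mathrm{TV}(f)=\sum_j|f_j-f_{j+1}|$, and $\langle X;E\rangle=\langle X\mathbf 1_E\rangle$. Positive constants $c,C$ may change from line to line.

Let $f$ have finite support, and put $g_j=f_j-f_{j+1}$. Transposing the updates and reversing their order shows that $f\cdot m(t)$ has the law of $f(t)\cdot m(0)$. When clock $j$ rings, the dual field $f(t)$ changes as follows:

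$$
\begin{array}{lll}
\text{site rule:}& f_j\to f_j-\xi_j, & \xi_j=wg_j-w'g_{j-1};\\
\text{bond rule:}& f_j\to f_j-wg_j,\quad f_{j+1}\to f_{j+1}+w'g_j, & \xi_j=(w-w')g_j .
\end{array}\tag{8}
$$

The duality holds jointly for several fields driven by the same noise. The field stays bounded, and its support grows at most at a Poisson rate. This supplies the integrability needed below.

Each update amounts to inserting intermediate values, in monotone order, between two consecutive entries and then deleting entries. Hence the total variation of any monotone function of $f$ cannot increase.

The sum $\Sigma=\sum_jf_j$ is a martingale with jumps $-\xi_j$. With $\mathcal G$ the generator, define quadratic forms in $g$ by

$$
\mathcal G\Sigma^2=q_1,\qquad \mathcal G\|f\|^2=-q_2,\qquad \mathcal G\|g\|^2=q_3 .
$$

Put $G_0=\|g\|^2$, $G_1=\sum_jg_jg_{j-1}$ and $\mu=\langle ww'\rangle$. For the site rule, Eq. (8) gives

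$$
q_1=\nu G_0+2\mu(G_0-G_1),\quad q_2=\alpha G_0+2\mu G_1,\quad q_3=-2\alpha G_0+2(\alpha+\nu)G_1 .
$$

For the bond rule, $q_1=\nu G_0$ and $q_2=\alpha G_0$. Setting $\gamma=\mu/\nu$ and $\gamma=0$, respectively, we obtain

$$
\eta q_1-q_2+\gamma q_3=0,\qquad q_1\ge\nu\|g\|^2 . \tag{9}
$$

This identity is the dual form of the two-point correlations of Ref. [7]. It shows that $\eta\Sigma^2+\|f\|^2+\gamma\|g\|^2$ is a martingale, so $\Sigma(t)$ converges almost surely and in mean square.

Starting from $m_j=1$, we therefore reach a steady state in which

$$
f\cdot m\overset{\rm law}{=}\Sigma(\infty),\qquad f\cdot m\overset{\rm law}{=}f(t)\cdot m . \tag{10}
$$

In the second relation, $m$ is independent of $f(t)$.

This state is also the thermodynamic limit of the steady state on a ring. Indeed, Eq. (9) gives $\langle[\Sigma(\infty)-\Sigma(t)]^2\rangle\le C\langle\|f(t)\|^2\rangle$ uniformly in the ring size. On the infinite lattice the right side tends to zero, by Eq. (14) below and linearity. The limits of large size and large time thus commute.

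The gradient $g$ is itself transported like a mass, by the mirror image of the other rule. Equivalently, $g_j(t)=\sum_ig_i(0)K_t(i,j)$, where $K_t$ is the transition probability, at fixed noise, of the following walker. From $j$, it steps left with probability $w$ when clock $j$ rings. It steps right with probability $w'$ when clock $j+1$ (site rule) or clock $j$ (bond rule) rings. Averaged over the noise, this is a random walk with drift $-a$ and variance $2Dt$. We have

$$
J_i(t)\equiv\sum_j(j-i)K_t(i,j)+at,\qquad \Sigma(t)-\Sigma(0)=\sum_ig_i(0)J_i(t). \tag{11}
$$

## III. Upper bound on the generating function

Let $Z[f]=\langle e^{f\cdot m}\rangle$ in the steady state. Fix $0<\beta<\eta$ and $0<\sigma_0<\kappa$. Let $\mathcal F$ be the set of finitely supported $f<\beta$ for which $h_j=\Lambda_\beta(f_j)$ satisfies $\mathrm{TV}(h)\le2\sigma_0$. In this section we show that

$$
\ln Z[f]\le\sum_j\Lambda_\beta(f_j)+C\qquad\text{for all }f\in\mathcal F. \tag{12}
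$$

The dynamics preserves $\mathcal F$, and all constants are uniform over it.

Put $d_j=(h_j-h_{j+1})/\beta$. On $\mathcal F$ we have $|h_j|\le\sigma_0$, so $|d_j|$ and $|g_j|$ are comparable and $\|g\|_1\le G$ for a constant $G$. Define

$$
S[f]=\sum_jh_j+\frac{\beta\gamma}{2}\|d\|^2,\qquad R(t)=e^{S[f(t)]-S[f(0)]}.
$$

The second term of $S$ is bounded, and $S\ge\Sigma$. By Eq. (10) and Fatou's lemma, it suffices to bound $\langle R(t)\rangle$ uniformly over integer $t$. We fix $p>1$ with $p\beta<\eta$ and $p\sigma_0<\kappa$.

### A. Small gradients

The quantity $e^{-h_j/\beta}=1-f_j/\beta$ is averaged linearly by the dynamics. A site update therefore changes $\sum_jh_j$ by

$$
-\beta\ln[1+w(e^{d_j}-1)+w'(e^{-d_{j-1}}-1)].
$$

A bond update changes it by

$$
-\beta\ln[1+w(e^{d_j}-1)]-\beta\ln[1+w'(e^{-d_j}-1)].
$$

To first order, $d$ is updated in the same way as $g$. We expand to second order, and the linear terms cancel because $\sum_jd_j=0$. This gives

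$$
e^{-pS}\mathcal Ge^{pS}=\frac{p\beta}{2}\,[p\beta q_1-q_2+\gamma q_3](d)+O\Big(\sum_j|d_j|^3\Big).
$$

By Eq. (9), the bracket equals $-(\eta-p\beta)q_1$. Hence there is $\delta>0$ such that

$$
e^{-pS}\mathcal Ge^{pS}\le-c\|d\|^2\qquad\text{whenever }\|d\|_\infty\le\delta . \tag{13}
$$

This calculation holds for either rule, and also for $p=1$.

Call an integer $k\ge1$ *rough* if $\|d(t)\|_\infty>\delta$ for some $t\in[k-1,k]$. Let $N(t)$ count the rough integers up to $t$. Equation (13) implies $\langle R(t)^p;N(t)=0\rangle\le1$ at integer times.

### B. Decay of large gradients

Let $\psi(t)$ be a dual field, for either rule, started from $\psi_i=\delta_{i,0}$. Apply Eq. (13), with $p=1$, to a small multiple of $\psi$. Its hypothesis then holds at all times. The maximal inequality for positive supermartingales shows that

$$
\Xi=\sup_t\Big[\|\psi(t)\|_1+\int_0^t\|\nabla\psi(t')\|^2dt'\Big]
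$$

has an exponentially decaying tail.

The inequalities $\|\psi\|_\infty^2\le2\|\psi\|\|\nabla\psi\|$ and $\|\psi\|^2\le\|\psi\|_\infty\|\psi\|_1$ give $\|\psi\|_\infty^3\le4\|\psi\|_1\|\nabla\psi\|^2$. Since $\|\psi\|_\infty$ never increases,

$$
t\,\|\psi(t)\|_\infty^3\le4\Xi^2,\qquad \|\psi(t)\|_1\le\Xi . \tag{14}
$$

The function $i\mapsto K_t(i,0)$ has the law of such a field, namely the dual of the gradient process. For fixed $\epsilon>0$, convexity and translation invariance give

$$
\begin{aligned}
\Big\langle\sum_j\big(|g_j(t)|/G-\epsilon\big)_+\Big\rangle
&\le\Big\langle\sum_j(K_t(0,j)-\epsilon)_+\Big\rangle=\Big\langle\sum_i(K_t(i,0)-\epsilon)_+\Big\rangle\\
&\le\langle\Xi;\,4\Xi^2\ge\epsilon^3t\rangle\le Ce^{-c\sqrt t}.
\end{aligned}
$$

Thus $\mathrm{Prob}(\|d(t)\|_\infty>\delta)\le Ce^{-c\sqrt t}$.

At most three clocks affect a given $d_j$. The first large gradient seen in $[k-1,k]$ therefore survives until time $k$ with probability at least $e^{-3}$. It follows that

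$$
\mathrm{Prob}(k\text{ is rough})\le Ce^{-c\sqrt k}. \tag{15}
$$

In particular, $\langle N(\infty)\rangle\le C$, so $\mathrm{Prob}(N(\infty)\ge n_0)\le1/2$ for some $n_0$. Restarting after every $n_0$ rough integers shows that $N(\infty)$ has an exponential tail, uniformly over $\mathcal F$.

### C. Displacement of a front

The constant $\kappa$ enters through the estimate

$$
\langle e^{\sigma J_0(t)}\rangle\le e^{C_\sigma\sqrt t}\qquad(t\ge1,\ -\infty<\sigma<\kappa). \tag{16}
$$

First let $0<\sigma<\kappa$. For $d>0$, define $r,r'\in[0,1]$ by

$$
e^{rd}=1+w(e^d-1),\qquad e^{-r'd}=1+w'(e^{-d}-1).
$$

Put $U(d)=e^{-\varepsilon rd}\le1$ and $V(d)=e^{\varepsilon r'd}\ge1$, with $U(0)=V(0)=1$. We claim that, for sufficiently small $\varepsilon>0$,

$$
\langle U(d)+V(d)-2\rangle+a\varepsilon d\le0\qquad\text{for }0\le\varepsilon d\le\sigma. \tag{17}
$$

Let $\Omega$ be the left side divided by $\varepsilon d$. By convexity of the exponential,

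$$
\Omega\le a+\sigma^{-1}\langle e^{-\sigma r}+e^{\sigma r'}-2\rangle\ \xrightarrow[d\to\infty]{}\ a-\frac{1-e^{-\sigma}}{\sigma}<0 . \tag{18}
$$

Here we used $r\to1$, $r'\to0$ and Eq. (3). This proves the claim for $d\ge d_0$, with $d_0$ independent of $\varepsilon$.

The second derivative of $\ln(1-w+we^d)$ is at least $w(1-w)e^{-|d|}$. For $d\le d_0$, this gives $\langle r-r'\rangle\ge a+\frac12\alpha e^{-d_0}d$. Consequently

$$
\Omega\le-\tfrac12\alpha e^{-d_0}d+e^\sigma\varepsilon d,
$$

which is negative for small $\varepsilon$. This establishes Eq. (17).

Now let $F_j$ decrease from $1$ to $0$, and define

$$
\hat h(F)=-\varepsilon\ln[1-(1-e^{-\sigma/\varepsilon})F],\qquad H=\sum_j[\hat h(F_j)-\sigma\mathbf 1_{j\le0}].
$$

The numbers $\hat d_j=[\hat h(F_j)-\hat h(F_{j+1})]/\varepsilon$ are nonnegative and add up to $\sigma/\varepsilon$. A bond update of $F$ multiplies $e^H$ by $U(\hat d_j)V(\hat d_j)$. A site update multiplies it by at most $U(\hat d_j)V(\hat d_{j-1})$, because $1+z+z'\ge(1+z)(1+z')$ when $zz'\le0$. Since $UV-1\le U+V-2$, Eq. (17) gives $\mathcal Ge^H\le-a\sigma e^H$.

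To pass from $H$ to $J_0$, start $n$ walkers $X_1,\dots,X_n$ at the origin, moving independently in the same noise. Take $F_j$ to be the fraction of them at positions $\ge j$. A ring of clock $j$ changes at most two entries of $F$. Given $(w,w')$, their means follow Eq. (8), and their variances are at most $(F_{j-1}-F_{j+1})/n$.

The function $\hat h$ is smooth on $[0,1]$, so Taylor's formula bounds the growth rate of $\langle e^H\rangle$ by $-a\sigma+C/n$. Also $H\ge\sigma\min_kX_k$, and initially $H=0$. Therefore

$$
\big\langle e^{\sigma(\min_kX_k+at)}\big\rangle\le e^{Ct/n}.
$$

At fixed noise, let $X(z)$, $0<z<1$, be the decreasing quantile function of one walker. By Jensen's inequality, the conditional average of the exponential above is

$$
\int_0^1nz^{n-1}e^{\sigma[X(z)+at]}dz\ge\exp\Big[\int_0^1\ln(nz^{n-1})\,dz+\sigma J_0\Big]\ge e^{-n+\sigma J_0}.
$$

Thus $\langle e^{\sigma J_0}\rangle\le e^{n+Ct/n}$, and $n=\lceil\sqrt t\,\rceil$ gives Eq. (16).

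For negative exponents we reflect space, exchanging $w$ and $w'$. The limit in Eq. (18) is then at most $-a<0$ for every $\sigma>0$, so the same proof applies.

We now return to $f\in\mathcal F$. Each $f_j(t)$ is an average of the initial values, and $\Lambda_\beta$ is convex. Applying Eq. (11) to the linear evolution of the initial field $h$, we get

$$
\sum_j\Lambda_\beta(f_j(t))-\sum_jh_j\le\sum_j(h_j-h_{j+1})J_j(t).
$$

The positive coefficients on the right add up to at most $\sigma_0$, and so do the moduli of the negative ones. Choose $\sigma\in(p\sigma_0,\kappa)$, and then $\sigma'>0$ with $p\sigma_0(1/\sigma+1/\sigma')\le1$. Then $p$ times the right side is a convex combination of $0$ and the variables $\sigma J_j$ and $-\sigma'J_j$.

Equation (16) now gives the first bound below. The second follows, for some $\omega>0$, from Hölder's inequality and the exponential tail of $N(\infty)$:

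$$
\langle R(t)^p\rangle\le e^{C\sqrt t},\qquad \langle R(t)e^{\omega N(t)}\rangle\le e^{C\sqrt t}\qquad(t=0,1,2,\dots). \tag{19}
$$

### D. Summation over rough times

It remains to remove the factor $e^{C\sqrt t}$. Let $k_1<k_2<\cdots$ be the rough integers, with $k_0=0$ and gaps $\tau_j=k_j-k_{j-1}$. Using Eq. (13) up to time $k-1$, and Eq. (19) for the last unit of time, gives $\langle R(k)^p;k_1=k\rangle\le C$. By Hölder's inequality and Eq. (15),

$$
\langle R(k);k_1=k\rangle\le Ce^{-c\sqrt k}. \tag{20}
$$

A final stretch without rough integers contributes a factor of at most one. Hence

$$
\langle R(t)\rangle\le1+\sum_{n\ge1}\langle R(k_n);k_n<\infty\rangle. \tag{21}
$$

We split the $n$th term according to whether $\sum_{j\le n}\sqrt{\tau_j}$ exceeds $An$, for a large constant $A$.

*Case $\sum_j\sqrt{\tau_j}>An$.* By Eq. (20) and the Markov property, this part is at most

$$
e^{-cAn/2}\Big(C\sum_{\tau\ge1}e^{-c\sqrt\tau/2}\Big)^n .
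$$

We fix $A$ so that this is at most $e^{-n}$.

*Case $\sum_j\sqrt{\tau_j}\le An$.* For an integer $\ell\ge1$, divide time into rounds. Each round waits for the next rough integer and then continues for $\ell$ further units of time. Consider the factor by which $Re^{\omega N}$ has grown since the round began, maximized over these last $\ell+1$ integer times. Set this factor to zero if the wait never ends. By Eqs. (19) and (20), its conditional mean is at most

$$
e^\omega\sum_{k\ge1}Ce^{-c\sqrt k}\ \sum_{t=0}^{\ell}e^{C\sqrt t}\le e^{C_1\sqrt\ell},
$$

with $C_1$ independent of $\ell$. Therefore

$$
\langle R(k_n);\,k_n\text{ lies in round }i\rangle\le e^{-\omega n+C_1i\sqrt\ell}. \tag{22}
$$

The first rough integers of successive rounds are more than $\ell$ apart. The round containing $k_n$ thus has index $i\le1+\sum_{j\le n}\min(1,\tau_j/\ell)$.

We now choose $\ell$. Summing two geometric series gives

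$$
\sum_{\ell=4,16,64,\dots}\min(\sqrt\ell,\tau/\sqrt\ell)\le4\sqrt\tau .
$$

For any integer $l\geq1$, at least one of the scales $\ell=4,\dots,4^l$ therefore satisfies $i\sqrt\ell\le2^l+4An/l$. Summing Eq. (22) over these scales and the allowed values of $i$ bounds this part by

$$
C_l\exp(-\omega n+4C_1An/l).
$$

With a fixed $l>8C_1A/\omega$, the series in Eq. (21) converges. This proves Eq. (12).

## IV. Lower bound on the generating function

Let $\varphi<\eta$ be a compactly supported step function, and $f_j=\varphi(j/v)$. We show that

$$
\liminf_{v\to\infty}v^{-1}\ln Z[f]\ge\int\Lambda(\varphi(z))\,dz . \tag{23}
$$

### A. Current fluctuations

Fix a time $\tau\ge1$ and write $J_i=J_i(\tau)$. For summable $\zeta$, the process $\sum_i\zeta_iJ_i(t)$ is a martingale. Its jumps are $-\xi_j$, evaluated on the gradient process started from $g=\zeta$.

The column sums $W_j=\sum_iK_t(i,j)$ satisfy $\langle W_j^2\rangle\le\langle\Xi^2\rangle$. By the Cauchy–Schwarz inequality and translation invariance,

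$$
\begin{gathered}
\langle\|g(t)\|^2\rangle\le\langle W_0^2\rangle\|g(0)\|^2\le C\|g(0)\|^2,\\
\sum_i|\langle J_0J_i\rangle|\le C\int_0^\tau\langle W_0(W_{-1}+W_0+W_1)\rangle\,dt\le C\tau .
\end{gathered}
$$

We may thus define $\chi_\tau=\sum_i\langle J_0J_i\rangle$. To evaluate it, we use Eq. (9) in the form

$$
\eta\,\mathrm{Var}\,\Sigma(\tau)=\|f(0)\|^2-\langle\|f(\tau)\|^2\rangle+O(\|g(0)\|^2).
$$

Take a smooth initial field varying on a length scale that tends to infinity. After division by $\|g(0)\|^2$, the left side tends to $\eta\chi_\tau$, while $\|f(0)\|^2-\|\langle f(\tau)\rangle\|^2$ tends to $2D\tau$.

The averaged random walk kernel has squared $\ell^2$ norm at most $C(1+t)^{-1/2}$. Duhamel's formula therefore gives

$$
\sum_j\mathrm{Var}f_j(\tau)\le C\int_0^\tau\frac{\langle\|g(t)\|^2\rangle}{\sqrt{1+\tau-t}}\,dt\le C\sqrt\tau\,\|g(0)\|^2 .
$$

We obtain a form of the Einstein relation of Ref. [9]:

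$$
\chi_\tau=2D\tau/\eta+O(\sqrt\tau). \tag{24}
$$

We also need a fourth moment. For $Y=\sum_i\zeta_iJ_i$, the generator applied to $Y^4+\|g\|^4$ is at most a constant times this quantity. Gronwall's inequality gives $\langle Y^4\rangle\le C_\tau\|\zeta\|^4$.

### B. Biased dynamics

Choose a smooth positive profile $\varrho_0(z)$, equal to $1$ outside a bounded set. Let $\Psi(z,t)$ be the heat flow, $\partial_t\Psi=D\partial_z^2\Psi$, of a primitive of $\varrho_0$. Put $\varrho=\partial_z\Psi$ and $b=-2D\,\partial_z\ln\varrho$. Then

$$
\partial_t\Psi+b\,\partial_z\Psi+D\partial_z^2\Psi=0,\qquad \frac{d}{dt}\int I_0(\varrho)\,dz=-\frac{\eta}{4D}\int b^2dz . \tag{25}
$$

Consider $\lfloor Tv^2/\tau\rfloor$ time blocks of length $\tau$. At the start of block $k=0,1,\dots$, assign to site $i$ the coordinates $z=(i+ak\tau)/v$ and $t=k\tau/v^2$. Set $\zeta_i=\tau b(z,t)/(v\chi_\tau)$, and form $Y=\sum_i\zeta_iJ_i$ from the noise of that block. Then $\langle Y^4\rangle=O(v^{-2})$.

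Let $\hat Y$ be $Y\mathbf 1_{|Y|\le1/4}$ minus its mean. Define a new law $Q$ by weighting the noise in each block by $1+\hat Y$. The blocks remain independent.

Under $Q$, a walker starting a block at $i$ has, in the moving frame, mean displacement

$$
\langle J_i\hat Y\rangle=\langle J_iY\rangle+O(v^{-3/2})=\tau b/v+o(1/v).
$$

The second moment of this displacement is $2D\tau+o(1)$, and its third absolute moment is bounded. These estimates are uniform in the site and the block. By Taylor's formula and Eq. (25), the mean of $\Psi$ along the walker changes by $o(v^{-2})$ per block, and hence by $o(1)$ in total.

Suppose first that $f$ is the indicator of $(vz_1,vz_2]$. Apply the last statement to the walkers starting at its two ends, and sum by parts at the final time. Since $f\ge0$ at all times,

$$
v^{-1}\langle\Sigma\rangle_Q=[1+O(\epsilon_T)]\int_{z_1}^{z_2}\varrho_0\,dz+o(1),
$$

where $\epsilon_T=\|\varrho(\cdot,T)-1\|_\infty$ vanishes as $T\to\infty$. By linearity, a general step function gives $\int\varphi\varrho_0\,dz+O(\epsilon_T)+o(1)$.

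The relative entropy of one block is at most $\frac12\langle Y^2\rangle+O(v^{-3/2})=\frac12\chi_\tau\|\zeta\|^2+o(1/v)$. By Eq. (25), the total relative entropy satisfies

$$
\mathcal H\le\frac{v\tau}{2\chi_\tau}\int_0^T\!\!\int b^2\,dz\,dt+o(v)\le v\,\frac{2D\tau}{\eta\chi_\tau}\int I_0(\varrho_0)\,dz+o(v).
$$

Because $\Sigma$ is a convergent martingale, two applications of Jensen's inequality give

$$
\ln Z[f]\ge\ln\langle e^{\Sigma}\rangle\ge\langle\Sigma\rangle_Q-\mathcal H .
$$

Let $v\to\infty$ and then $T,\tau\to\infty$. By Eq. (24), the left side of Eq. (23) is at least $\int[\varphi\varrho_0-I_0(\varrho_0)]dz$. Letting $\varrho_0$ approach $\Lambda'(\varphi)$ proves Eq. (23).

## V. Large deviation function

### A. The gamma branch

Combining Eqs. (12) and (23), and letting $\beta\uparrow\eta$, we obtain

$$
\lim_{v\to\infty}v^{-1}\ln Z[\varphi(\cdot/v)]=\int\Lambda(\varphi)\,dz\qquad\text{if }\mathrm{TV}(\Lambda(\varphi))<2\kappa. \tag{26}
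$$

Let $\varphi$ equal $s_j=\eta(1-1/x_j)$ on the $j$th subsystem. Since $\Lambda(s_j)=\eta\ln x_j$, the condition in Eq. (26) is exactly Eq. (7).

The limit holds, and is smooth, in a neighborhood of $(s_1,\dots,s_k)$. By Chebyshev's exponential inequality, the subsystem densities therefore concentrate at $\Lambda'(s_j)=x_j$ in the steady state tilted by $e^{f\cdot m}$. Undoing the tilt, as in the Gärtner–Ellis argument [14], gives the rate $\sum_jI_0(x_j)$. Equation (7) forces $x_-<x_j<x_+$, so this proves the first part of (iii).

For one subsystem, Eq. (26) holds for all $s_-<s<s_+$. Chebyshev's inequality gives the large deviation upper bound with rate $\sup_{s_-<s<s_+}[sx-\Lambda(s)]$, which is Eq. (5). Only the lower bound on the two linear branches remains.

### B. A slow barrier

Place a barrier at the starting point of a walker. Let it move from $j$ to $j-1$ whenever clock $j$ rings. The walker can never pass to its left.

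Let $Q'$ be the law under which the clock at the current position of the barrier has rate $e^{-\kappa}$ instead of $1$. Equation (3) implies $e^{-\kappa}<a$. To produce a lag $uv$ relative to a free walker, run the dynamics for a time $t=uv/(a-e^{-\kappa})$. The barrier makes $n_t=e^{-\kappa}t+o(v)$ steps with $Q'$-probability tending to one. The likelihood ratio of the original law to $Q'$ is then

$$
e^{\kappa n_t-(1-e^{-\kappa})t}=e^{-\kappa uv+o(v)}, \tag{27}
$$

where we used Eq. (3).

Under $Q'$, the distance from the trapped walker to the barrier has bounded jumps and rates. Whenever it is positive, its drift is $e^{-\kappa}-a<0$. Its second moment is therefore $O(t)$. Any other walker moves freely until it comes within distance one of the barrier.

Now take $f=\mathbf 1_{(0,v]}$, whose two walkers start at $0$ and $v$, and fix $r>0$. If $r>1$, slow down the right walker. If $r<1$, slow down the left one. In both cases take $u=|r-1|$. By the law of large numbers, the other walker stays a distance of order $v$ from the barrier, with probability tending to one.

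Each walker thus ends within mean distance $o(v)$ of a deterministic point. The field $f(t)$ is the difference of their distribution functions. Hence $\langle\|f(t)-\mathbf 1_{\mathcal A}\|_1\rangle_{Q'}=o(v)$ for a deterministic interval $\mathcal A$ of length $rv+O(1)$. By Eq. (27), there is a sequence $\epsilon_v\to0$ with

$$
\mathrm{Prob}\big(\|f(t)-\mathbf 1_{\mathcal A}\|_1\le\epsilon_vv\big)\ge e^{-\kappa|r-1|v-o(v)}. \tag{28}
$$

### C. The linear branches

By Eq. (10), $M_v$ has the law of $f(t)\cdot m$, with $m$ an independent steady-state configuration. Fix $f(t)$ in the event of Eq. (28), and put $\Delta=|f(t)-\mathbf 1_{\mathcal A}|$. Then $0\le\Delta\le1$, $\mathrm{TV}(\Delta)\le4$ and $\|\Delta\|_1=o(v)$.

Choose $x'=\Lambda'(s)\in(x_-,x_+)$, and tilt $m$ by $\exp(s\mathbf 1_{\mathcal A}\cdot m)$. The density in $\mathcal A$ then concentrates at $x'$. For small fixed $\epsilon>0$, Eq. (12) with $\beta\uparrow\eta$ and Eq. (26) give

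$$
Z[s\mathbf 1_{\mathcal A}+\epsilon\Delta]\,/\,Z[s\mathbf 1_{\mathcal A}]\le e^{o(v)},
$$

uniformly in such $\Delta$. Thus $\Delta\cdot m=o(v)$ in probability under the tilt. Undoing the tilt, we find that $M_v/v$ lies in any given neighborhood of $rx'$ with probability at least

$$
\exp\{-v[\kappa|r-1|+rI_0(x')]-o(v)\}. \tag{29}
$$

Note that $I_0(x_\pm)=s_\pm x_\pm\mp\kappa$. For $x\ge x_+$, take $r=x/x'$ and let $x'\uparrow x_+$. The bracket tends to $s_+x-\kappa$. For $0<x\le x_-$, take $r=x/x'$ and let $x'\downarrow x_-$. The bracket tends to $\kappa+s_-x$. Neighborhoods of $x=0$ are covered by continuity. This completes the proof of (i).

### D. Single-site tail

For $0<s<s_+$, Eq. (12) gives $\langle e^{sm_0}\rangle<\infty$. This is the upper bound in Eq. (6).

For the lower bound, take $f_j=\delta_{j,0}$, whose walkers start at $-1$ and $0$. First keep clock $0$ silent for a time $\sqrt v$, which has probability $e^{-\sqrt v}$. Under the site rule, neither walker can cross between $-1$ and $0$ during this time. The left walker drifts a distance of order $\sqrt v$ away, and the right one stays within $O(\sqrt v)$ of the origin.

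Then run the slow barrier from $0$, with $u=1$. Its gap to the left walker starts large and has positive drift, so the probability that it closes tends to zero. As in Sec. V B, we obtain an interval $\mathcal A$ of length $v$ with probability at least $e^{-\kappa v-o(v)}$.

The argument of Sec. V C now gives $m_0\approx x'v$ with probability at least $e^{-v[\kappa+I_0(x')]-o(v)}$. As $x'\uparrow x_+$, the ratio $[\kappa+I_0(x')]/x'$ tends to $s_+$. This proves (ii).

### E. Breakdown of additivity

Evolve $\mathbf 1_{(0,v]}$ and $\mathbf 1_{(v,2v]}$ with the same noise. Slow down their common walker by a lag $uv$, with $0<u<1$. Up to $\ell^1$ errors $o(v)$, the two fields become indicators of intervals of lengths $(1+u)v$ and $(1-u)v$.

In a typical independent configuration $m$, both intervals have density close to $1$. The errors carry mass $o(v)$, since $\langle m_j\rangle=1$. By Eqs. (10) and (27), the pair of densities $(1+u,1-u)$ therefore has rate at most $\kappa u$. On the other hand, $I(0)=\kappa$, so

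$$
I(1+u)+I(1-u)-\kappa u\ \longrightarrow\ I(2)>0\qquad(u\uparrow1). \tag{30}
$$

The joint probability thus exceeds the product of its marginals by a factor exponential in $v$. This proves the second part of (iii).

## VI. Specific models

Let $\theta_1$ and $\theta_2$ be the first two moments of $\phi$.

### A. Mass chipping model I (MCM I)

This model is always driven, with

$$
a=\tilde\lambda\theta_1,\qquad \eta=\frac{\theta_1-\tilde\lambda\theta_2}{\tilde\lambda\theta_2}.
$$

For uniform $\phi$, Eqs. (3) and (4) give the following rounded values.

| $\lambda$ | $\eta$ | $\kappa$ | $x_+=1/x_-$ | $s_+$ |
|---|---|---|---|---|
| 0 | 1/2 | 1.594 | 24.2 | 0.479 |
| 1/4 | 1 | 2.432 | 11.4 | 0.912 |
| 1/2 | 2 | 3.921 | 7.10 | 1.718 |

The thresholds lie far in the tails, which is consistent with the good agreement between simulations and the gamma distribution reported in Ref. [7].

The first row is the asymmetric random average process of Refs. [2,3]. The distribution conjectured there is $(2\pi\rho m)^{-1/2}e^{-m/2\rho}$. Restoring $\rho$ in Eq. (6), the true decay rate is

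$$
\frac{1-e^{-2\kappa}}{2\rho}<\frac1{2\rho},\qquad \kappa=2(1-e^{-\kappa}).
$$

The conjecture is therefore false for continuous-time dynamics.

### B. Mass chipping model II (MCM II) and mass exchange model (MEM)

These models are driven when $\theta_1\ne1/2$. After a reflection if necessary, both have

$$
a=\tilde\lambda|2\theta_1-1|,\qquad \eta=\frac{\lambda+2\tilde\lambda(\theta_1-\theta_2)}{\tilde\lambda[1-4(\theta_1-\theta_2)]}.
$$

They share the entire function in Eq. (5), although their two-point correlations differ.

## VII. Summary and concluding remarks

We have derived the large deviation function of subsystem mass in driven conserved-mass transport processes directly from the microscopic dynamics. It depends on the drift $a$ as well as on the variance parameter $\eta$. Its second derivative jumps at the two densities $\rho e^{\pm\kappa/\eta}$. Emptying a subsystem costs the finite amount $\kappa$ per site, whereas the gamma form predicts a divergent cost.

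In MCM I and MEM, the two-point correlations between distinct sites vanish [7], yet additivity fails. Short-ranged two-point correlations are therefore not sufficient for additivity at the level of large deviations. The thermodynamic description of Refs. [6,7,9] does remain exact in the range given by Eq. (7).

The drift is essential. If $a=0$, the limit in Eq. (18) becomes $-\mathrm{Prob}(w>0)(1-e^{-\sigma})/\sigma$, which is negative for every $\sigma>0$. Equation (26) then holds with $\kappa=\infty$.

We have not treated parallel update, or determined the joint rate function of several subsystems outside the range of Eq. (7). Also, while the slow barrier attains the optimal cost, we have not shown that every typical realization of the rare event contains one. These questions remain open.

## References

[1] P. A. Ferrari and L. R. G. Fontes, Electron. J. Probab. **3**, paper 6 (1998).

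[2] J. Krug and J. García, J. Stat. Phys. **99**, 31 (2000).

[3] R. Rajesh and S. N. Majumdar, J. Stat. Phys. **99**, 943 (2000).

[4] F. Zielen and A. Schadschneider, J. Stat. Phys. **106**, 173 (2002).

[5] S. Bondyopadhyay and P. K. Mohanty, J. Stat. Mech. P07019 (2012).

[6] S. Chatterjee, P. Pradhan, and P. K. Mohanty, Phys. Rev. Lett. **112**, 030601 (2014).

[7] A. Das, S. Chatterjee, and P. Pradhan, Phys. Rev. E **93**, 062135 (2016); arXiv:1602.03345.

[8] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, and C. Landim, Rev. Mod. Phys. **87**, 593 (2015).

[9] A. Das, A. Kundu, and P. Pradhan, Phys. Rev. E **95**, 062128 (2017); arXiv:1701.05079.

[10] M. Balázs, F. Rassoul-Agha, and T. Seppäläinen, Commun. Math. Phys. **266**, 499 (2006).

[11] J. Nash, Amer. J. Math. **80**, 931 (1958).

[12] R. Z. Khas'minskii, Theory Probab. Appl. **4**, 309 (1959).

[13] B. Derrida and J. L. Lebowitz, Phys. Rev. Lett. **80**, 209 (1998).

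[14] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, New York, 1998), Sec. 2.3.
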